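# Existence and uniqueness of the star–product on the Grassmann algebra with any number of generators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tyutin proved that a nondegenerate Poisson bracket on a finitely generated Grassmann algebra has essentially one star–product. We find exactly how far this extends when the number $\kappa$ of generators is arbitrary. Every nondegenerate bracket has a unique star–product, up to equivalence, if and only if $\kappa\le\aleph_0$. Every nondegenerate bracket has at least one star–product if and only if $\kappa\le\aleph_1$. For $\kappa\ge\aleph_2$ we give an explicit bracket of degree four, with unit metric at the origin, that cannot be quantized. For continuum many generators, the quantizability of all nondegenerate brackets is therefore equivalent to the continuum hypothesis.

## 1. Introduction

Deformation quantization replaces the product of functions by an associative series in $\hbar$, the star–product ($*$–product below), whose commutator begins with the Poisson bracket. For fermions the functions form a Grassmann algebra, and the basic example is the Moyal product in odd variables [1]. Tyutin [2] showed that, for finitely many generators, every $*$–product with a nondegenerate bracket is similar to this one.

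The finite–dimensional theory is now well developed. Fedosov's construction extends to even symplectic supermanifolds [3], and Kontsevich's formality theorem [4] extends to supermanifolds [5]. Deformations of the pointwise superproduct and of Clifford–Weyl algebras were studied in [6] and [7].

Field theory needs infinitely many variables, and here much less is known. Kontsevich's formula contains traces, which diverge. An obstruction in order $\hbar^4$ shows that no universal formula avoids them [8–11]; see [12] for a fourth–order obstruction for vertex algebras. On a Hilbert space, Dito [13] classified the bosonic $*$–products of exponential type and found inequivalent ones. These results do not decide whether an arbitrary nondegenerate bracket has a $*$–product, or only one.

We settle both questions for the Grassmann algebra. The answers depend only on the number $\kappa$ of generators.

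| | $\kappa\le\aleph_0$ | $\kappa=\aleph_1$ | $\kappa\ge\aleph_2$ |
|---|---|---|---|
| existence for all nondegenerate brackets | yes | yes | no |
| uniqueness for all nondegenerate brackets | yes | no | no |

The theorem of [2] is the case of finite $\kappa$. Our positive results come from a quantum version of the usual proof of Darboux's theorem. The countable case is akin to the cohomology vanishing for locally separable algebras in [14]. The negative result for $\aleph_2$ combines a fermionic anomaly with a free–set argument of the kind that goes back to Sierpiński and Kuratowski [15]. A dependence of homological algebra on the continuum hypothesis was found by Osofsky [16].

Section 2 contains the definitions. Section 3 solves the associativity equation for $\kappa\le\aleph_1$, and Section 4 shows that uniqueness fails for uncountable $\kappa$. Section 5 constructs the non–quantizable bracket and ends with the theorem. Section 6 treats the continuum hypothesis. Two auxiliary facts are proved in the Appendix.

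**Notation and conventions.** The field is $K=\mathbf R$ or $\mathbf C$. The odd generators $\xi^\alpha$, $\alpha\in I$, form a basis of a vector space $V=V_I$. The set $I$ is linearly ordered and $\kappa=|I|$. Parity is denoted by $\varepsilon$, and left and right derivatives by $\partial_\alpha$ and $\overleftarrow\partial_\alpha$. Finite sets count as countable, and $\mathbf N=\{1,2,\dots\}$. We work in ZFC.

## 2. Setting the problem

The Grassmann algebra is
$$\mathcal G_I=\prod_{l\ge0}\Lambda^lV .$$
Its elements are formal series whose part of each degree is a finite sum of monomials. We allow series so that every change of generators with invertible linear part is invertible. The algebra of polynomials is discussed in Section 6.

Put $\mathcal A=\mathcal A_I=\mathcal G_I[[\hbar]]$. Give each generator *weight* 1 and $\hbar$ weight 2. Let $\mathcal A^d$ consist of the series all of whose terms have weight at least $d$. These subspaces define a complete topology.

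A *$*$–product* is an even, associative, $K[[\hbar]]$–bilinear product on $\mathcal A$ with $f*g=fg+O(\hbar)$, which is continuous in the following sense: for each $d$ there is $N$ such that
$$\mathcal A^N*\mathcal A+\mathcal A*\mathcal A^N\subset\mathcal A^d. \tag{1}$$
This holds whenever the coefficient of each power of $\hbar$ is a bidifferential operator of finite order. For finite $I$ it is automatic, so the definition agrees with [2].

The $*$–commutator
$$[f,g]_*=\frac1{2\hbar}\left(f*g-(-1)^{\varepsilon(f)\varepsilon(g)}g*f\right)$$
obeys the Leibniz rule for $*$ and the Jacobi identity. For odd arguments the latter reads
$$[u,[v,t]_*]_*+\text{cycle}(u,v,t)=0. \tag{2}$$
At $\hbar=0$ the commutator becomes a *Poisson bracket*, that is, an operation
$$\{f,g\}=\sum_{\alpha,\beta}f\overleftarrow\partial_\alpha\,\omega^{\alpha\beta}\,\partial_\beta g \tag{3}$$
with even $\omega^{\alpha\beta}=\omega^{\beta\alpha}\in\mathcal G_I$ that satisfies the Jacobi identity. The bracket is *nondegenerate* if the symmetric form $q(\xi^\alpha,\xi^\beta)=\omega^{\alpha\beta}(0)$ on $V$ has zero kernel. For finite $I$ this is the nonsingularity assumed in [2].

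Let $T$ be an even $K[[\hbar]]$–linear homeomorphism of $\mathcal A$. The product $f*_Tg=T^{-1}(Tf*Tg)$ is called *similar* to $*$. If $T=1+O(\hbar)$, it is called *equivalent* to $*$, and it then has the same bracket.

Any symmetric matrix $B$ with entries in $K[[\hbar]]$ defines the Moyal product
$$f*_Bg=f\exp\Big(\hbar\sum\overleftarrow\partial_\alpha B^{\alpha\beta}\partial_\beta\Big)g .$$
Its commutator is (3) with $\omega=B$, up to $O(\hbar^2)$. For $B^{\alpha\beta}=\lambda_\alpha\delta_{\alpha\beta}$ with $\lambda_\alpha=\pm1$, we write $*_\lambda$ and call the bracket *canonical*. The polynomials in $\xi$ and $\hbar$ with the product $*_\lambda$ form the Clifford algebra over $K[\hbar]$ with the relations $\xi^\alpha*\xi^\beta+\xi^\beta*\xi^\alpha=2\hbar\lambda_\alpha\delta_{\alpha\beta}$ [1, 2].

## 3. Solution of the associativity equation

Call an operator *filtered* if it preserves every $\mathcal A^d$. A filtered $K[[\hbar]]$–linear operator $1+O(\hbar)$ has a filtered inverse, given by the geometric series. Call a $*$–product *filtered* if its unit is $1$ and $\mathcal A^d*\mathcal A^e\subset\mathcal A^{d+e}$. In that case $[\mathcal A^d,\mathcal A^e]_*\subset\mathcal A^{d+e-2}$.

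**Ordering.** We first show that every $*$–product is equivalent to a filtered one satisfying
$$\xi^{\alpha_1}*\cdots*\xi^{\alpha_l}=\xi^{\alpha_1}\cdots\xi^{\alpha_l},\qquad\alpha_1<\dots<\alpha_l. \tag{4}$$

The map $f\mapsto1*f$ is the identity modulo $\hbar$, so it is bijective. The solution of $1*e=1$ is then a left unit. A right unit is found in the same way, and the two coincide. Let $T$ send $1$ to this unit and the right side of (4) to the left side.

By a *word* we mean a $*$–product of generators. Given $d$, apply (1) twice to find $N$ such that the two–sided ideal $\mathcal J$ generated by $\mathcal A^N$ lies in $\mathcal A^d$. A word of length $N$ lies in $\mathcal A^N+\hbar\mathcal A$. Hence a word of length at least $N^2$ lies in $\mathcal J+\hbar^N\mathcal A\subset\mathcal A^d$. Thus $T$ extends to a continuous operator $1+O(\hbar)$, and the geometric series gives a continuous inverse. The product $*_T$ has unit $1$ and satisfies (4).

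Such a product is filtered. It suffices to show that every word of length $l$ lies in the closed subspace $\mathcal A^l+\hbar^k\mathcal A$ for all $k$. This is trivial for $k=0$. Reordering a word gives an ordered monomial of length $l$ up to sign, or zero, plus finitely many terms $\hbar\,w'*f*w''$. Here $f\in\mathcal A$, and the words $w',w''$ have total length $l-2$. Expand $f$ in ordered monomials, which are words by (4). The claim for $k$ puts each such term in $\hbar(\mathcal A^{l-2}+\hbar^k\mathcal A)$, which proves the claim for $k+1$.

**Orthogonalization.** Let $*$ be filtered. Let $y_1,y_2,\dots$ be a finite or infinite sequence of odd elements with
$$[y_i,y_j]_*-\lambda_i\delta_{ij}\in\mathcal A^2,\qquad\lambda_i=\pm1. \tag{5}$$
We construct odd elements $\eta_i\in y_i+\mathcal A^3$ with
$$[\eta_i,\eta_j]_*=\lambda_i\delta_{ij}. \tag{6}$$

Suppose that $\eta_1,\dots,\eta_{n-1}$ are known. The odd derivations $d_i=\lambda_i[\eta_i,\cdot\,]_*$ satisfy $d_i\eta_j=\delta_{ij}$ and, by the Jacobi identity, $d_id_j+d_jd_i=0$. The operator $\Pi_if=f-\eta_i*d_if$ therefore satisfies $d_i\Pi_i=0$ and commutes with $d_j$ for $j\ne i$. Hence
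$$y=\Pi_1\cdots\Pi_{n-1}y_n\in y_n+\mathcal A^3$$
is annihilated by all the $d_i$. So is the even element $b=\lambda_n[y,y]_*\in1+\mathcal A^2$. We also have $[b,b]_*=0$, and $[y,b]_*=0$ by (2). Define $b^{-1/2}$ by the binomial series and put $\eta_n=y*b^{-1/2}$. Then $d_i\eta_n=0$ for $i<n$, and the Leibniz rule gives $[\eta_n,\eta_n]_*=[y,y]_**b^{-1}=\lambda_n$.

If the differences in (5) are $O(\hbar)$, then so is every correction, and $\eta_i=y_i+O(\hbar)$. The construction also applies without change to $\mathcal G_I$ with the pointwise product and a Poisson bracket.

**Countably many generators.** Let $J$ be countable, and let $\mathcal G_J$ carry a nondegenerate bracket. Every finite–dimensional subspace of $V_J$ lies in a nondegenerate finite–dimensional one, since adjoining a vector not orthogonal to the radical makes the radical smaller. Exhaust $V_J$ by an increasing sequence of such subspaces. Diagonalizing $q$ on the successive orthogonal complements gives a basis with Gram matrix $\lambda_i\delta_{ij}$. Over $\mathbf C$ we may take all $\lambda_i=1$.

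Classical orthogonalization turns this basis into odd elements $y_i\in\mathcal G_J$, $i\in J$, with $\{y_i,y_j\}=\lambda_i\delta_{ij}$. The substitution $\phi:\xi^i\mapsto y_i$ has invertible linear part, so it is a filtered automorphism with filtered inverse. Consequently
$$f*g=\phi\left(\phi^{-1}f*_\lambda\phi^{-1}g\right) \tag{7}$$
is a filtered $*$–product with the given bracket.

Next let $J\subset I$, and let the bracket on $\mathcal G_J$ be the restriction of a bracket on $\mathcal G_I$. Take filtered products $*'$ on $\mathcal A_J$ and $*$ on $\mathcal A_I$ with these brackets. Orthogonalize the $y_i$ with respect to each product, obtaining $\eta_i'$ and $\eta_i$. By (6), the assignments $\xi^i\mapsto\eta'_i$ and $\xi^i\mapsto\eta_i$ extend to filtered homomorphisms
$$\Phi':(\mathcal A_J,*_\lambda)\to(\mathcal A_J,*'),\qquad\Phi:(\mathcal A_J,*_\lambda)\to(\mathcal A_I,*).$$
Both equal $\phi$ modulo $\hbar$. So $\Phi'$ has a filtered inverse, and $\iota=\Phi\Phi'^{-1}$ is a filtered homomorphism equal to the inclusion modulo $\hbar$.

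Let $p:\mathcal A_I\to\mathcal A_J$ set the generators outside $J$ to zero. The operator $T=1+(\iota-1)p$ is filtered, is $1+O(\hbar)$, and equals $\iota$ on $\mathcal A_J$. This gives the extension property:

> **(E)** The product $*$ is equivalent to a filtered product $*_T$ whose restriction to $\mathcal A_J$ is $*'$.

For $J=I$, together with the ordering step, this says that any two $*$–products with the given bracket are equivalent. By (7), they are all similar to $*_\lambda$.

**The case $\kappa=\aleph_1$.** Fix a nondegenerate bracket on $\mathcal G_I$. Call a countable set $J\subset I$ *admissible* if $\omega^{\alpha\beta}\in\mathcal G_J$ for $\alpha,\beta\in J$ and $q$ is nondegenerate on $V_J$.

Every countable set lies in an admissible one. To see this, first adjoin all indices that occur in its $\omega^{\alpha\beta}$. Then, for each of its finite subsets $E$, adjoin finitely many generators such that no nonzero vector of $V_E$ is orthogonal to all of them. Repeat these steps countably often and take the union.

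The union of a countable chain of admissible sets is admissible. Hence $I$ is the union of an increasing chain of admissible sets $J_\nu$, $\nu<\omega_1$, in which $J_\nu=\bigcup_{\mu<\nu}J_\mu$ for limit $\nu$.

We define filtered $*$–products on the $\mathcal A_{J_\nu}$ by transfinite recursion, each extending the earlier ones. Start with (7). At a successor step, take the product (7) on $\mathcal A_{J_{\nu+1}}$ and correct it by (E). At a limit step, including the last step $\omega_1$, the product is already defined on a dense subalgebra. Since it is filtered, it extends by continuity to an associative filtered product with the required bracket. Thus the bracket on $\mathcal G_I$ has a $*$–product.

## 4. Failure of uniqueness

Let $I$ be uncountable, and let $\omega=q$ be constant and nondegenerate. Assume that
$$|q(u,v)|\le\|u\|\,\|v\| \tag{8}$$
for some norm on $V$. Canonical brackets satisfy (8) with the Euclidean norm.

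For every symmetric matrix $s$ over $K$, the product $*_{q+\hbar s}$ has the bracket $q$. Suppose that a similarity $T$ satisfies $T(f*_{q+\hbar s}g)=Tf*_{q+\hbar s'}Tg$. Then $T1=1$, so the commutator of $T\xi^\alpha$ and $T\xi^\beta$ in the second product is $q^{\alpha\beta}+\hbar s^{\alpha\beta}$. Write the part of $T\xi^\alpha$ linear in the generators as $u_\alpha+\hbar v_\alpha+O(\hbar^2)$. The constant term of order $\hbar$ in the commutator gives
$$s^{\alpha\beta}=s'(u_\alpha,u_\beta)+q(u_\alpha,v_\beta)+q(v_\alpha,u_\beta).$$
If $s'=0$, or if $T$ is an equivalence (so that $u_\alpha=\xi^\alpha$), we obtain
$$|s^{\alpha\beta}-s'^{\alpha\beta}|\le\|u_\alpha\|\|v_\beta\|+\|v_\alpha\|\|u_\beta\| .$$
Every uncountable subset of $I$ has an uncountable subset on which the norms $\|u_\alpha\|$ and $\|v_\alpha\|$ are bounded. On that subset $s-s'$ is bounded.

We now choose matrices that violate this condition. For each $\beta<\omega_1$, take an injection $\alpha\mapsto\rho^{\alpha\beta}$ of $\{\alpha:\alpha<\beta\}$ into $\mathbf N$. Extend $\rho$ to a symmetric matrix with zero diagonal. Any uncountable subset of $\omega_1$ has an element with infinitely many predecessors in the subset, so $\rho$ is unbounded on it.

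Divide $I$ into $\kappa$ copies of $\omega_1$. For each nonempty set $Z$ of copies, let $s_Z$ be block diagonal, with block $\rho$ on the copies in $Z$ and zero on the others. The $2^\kappa$ products $*_{q+\hbar s_Z}$ are pairwise inequivalent, and none of them is similar to $*_q$.

## 5. Failure of existence

**The bracket.** Let $S$ be a set of cardinality $\kappa\ge\aleph_2$, disjoint from $\mathbf N$. We group the $\kappa$ generators into *sites*:

- a site $x\in S$ has six generators $\psi_{x,1},\dots,\psi_{x,4},\zeta_x,\bar\zeta_x$;
- a site $n\in\mathbf N$ has four generators $\theta_{n,1}<\dots<\theta_{n,4}$.

With $\epsilon_{1234}=1$, put
$$\tau_{n,i}=\frac{\partial(\theta_{n,1}\theta_{n,2}\theta_{n,3}\theta_{n,4})}{\partial\theta_{n,i}},\qquad
\sigma_{n,ij}=\frac{\partial\tau_{n,i}}{\partial\theta_{n,j}}=\sum_{k<l}\epsilon_{ijkl}\,\theta_{n,k}\theta_{n,l}.$$
Let $\{u,u\}=1$ for every generator $u$. For all $x,n,i,j$, let
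$$\{\psi_{x,i},\theta_{n,j}\}=\sigma_{n,ij},\qquad
\{\zeta_x,\theta_{n,j}\}=n\,\bar\zeta_x\tau_{n,j},\qquad
\{\bar\zeta_x,\theta_{n,j}\}=-n\,\zeta_x\tau_{n,j}. \tag{9}$$
All other brackets of distinct generators, apart from those given by symmetry, are zero. The Jacobi identity is checked in the Appendix. The form $q$ is the unit matrix, so the bracket is nondegenerate.

Suppose that this bracket has a $*$–product. We will derive a contradiction. Its source is that $\tau_{n,i}$ has zero Poisson bracket with itself but nonzero Clifford square. Most of the work goes into showing that no choice of the higher–order terms compensates for this.

**Expansion by weight.** By Section 3 we may assume that $*$ is filtered and satisfies (4). Let $\circ$ be the Moyal product with the unit matrix. If $f,g$ are homogeneous of weights $d,e$, the part of $f*g$ of weight $d+e$ is $f\circ g$. Indeed, the associated graded product satisfies (4) and the Clifford relations, and these determine it.

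For generators $u,v$ write
$$[u,v]_*=\delta_{uv}+P_2(u,v)+P_4(u,v)+P_6(u,v)+\cdots,$$
where $P_d$ is a polynomial of weight $d$. Thus
$$P_2=\pi+\hbar s,\qquad P_4=(\text{quartic part of the bracket})+\hbar w+\hbar^2\cdot\text{const}.$$
Here $\pi$ is the quadratic part of the bracket, given by the first formula in (9). The numbers $s(u,v)$ and the elements $w(u,v)\in\Lambda^2V$ are unknown. We extend all these functions bilinearly to $V$ and put
$$s_u=\sum_es(u,e)\,\partial_e,\qquad L_i=\sum_{x\in S}\frac{\partial}{\partial\psi_{x,i}},$$
where $e$ runs over the generators. For $v\in V$ we have $\pi(v,\theta_{n,j})=\sum_p(L_pv)\,\sigma_{n,pj}$.

For an ordered monomial $m=e_1\cdots e_l$, the Leibniz rule and (4) give
$$[u,m]_*\equiv\partial_um+\Delta_um\pmod{\mathcal A^{l+3}},\qquad
\Delta_um=\sum_k(-1)^{k-1}e_1\circ\cdots\circ P_2(u,e_k)\circ\cdots\circ e_l, \tag{10}$$
where $P_2(u,e_k)$ replaces $e_k$. We extend $\Delta_u$ linearly over $K[\hbar]$. No $P_2$ contains a generator $\bar\zeta_x$, so $\Delta_u$ anticommutes with $\partial/\partial\bar\zeta_x$. On polynomials in the generators of the site $n$,
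$$\Delta_u=[\tau_{n,i},\cdot\,]_\circ+\hbar s_u\quad\text{if }u=\psi_{x,i},\qquad\Delta_u=\hbar s_u\quad\text{for all other }u. \tag{11}$$
This holds because the right sides are derivations of $\circ$ with the correct values on the generators.

The $\circ$–commutator of $\tau_{n,i}$ with a quadratic monomial contains no $\hbar$. The coefficient of $\hbar$ in the weight 3 part of (2) is therefore
$$\partial_uw(v,t)+s_u\pi(v,t)+\text{cycle}(u,v,t)=0. \tag{12}$$

**Choice of sites.** For sites $x,y$, possibly equal, let $\Gamma(x,y)$ be the set of sites whose generators occur in $P_2(u,v)$, $P_4(u,v)$ or $P_6(u,v)$ for some $u$ in $x$ and $v$ in $y$. This set is finite.

The assumption $\kappa\ge\aleph_2$ enters only through the following fact, proved in the Appendix.

> **(F)** Let $g$ assign a countable subset of $S$ to each element of $S$. There is a countable set $R_g\subset S$ such that, for every finite $E\subset S\setminus R_g$, uncountably many $z\in S\setminus E$ satisfy $x\notin g(z)$ and $z\notin g(x)$ for all $x\in E$.

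Define successively
$$g(x)=S\cap\bigcup_{n\in\mathbf N}\Gamma(x,n),\qquad h(x)=S\cap\bigcup_{y\in R_g\cup\mathbf N}\Gamma(x,y).$$
Choose $a\in S\setminus(R_g\cup R_h)$. Applying (F) to $h$ and $\{a\}$, we find $c\in S\setminus R_g$, $c\ne a$, such that
$$a\notin\Gamma(c,y),\quad c\notin\Gamma(a,y)\quad(y\in R_g\cup\mathbf N),\qquad c\notin\Gamma(n,n)\quad(n\in\mathbf N). \tag{13}$$
From now on $\psi_i=\psi_{a,i}$, $\zeta=\zeta_c$ and $\bar\zeta=\bar\zeta_c$. We omit the index $n$ on $\theta,\tau,\sigma$. For a generator $e$ put
$$Fe=\partial_{\bar\zeta}\,w(\zeta,e)\in V,$$
and set $\mu=L_1(F\psi_1)$. The number $\mu$ does not depend on $n$.

**Identities of weight 3.** We use (12) three times.

First take the triple $(\zeta,\theta_k,\theta_k)$. All terms with $\pi$ vanish, and $\partial_\zeta w(\theta_k,\theta_k)=0$ by (13). Hence $\partial_{\theta_k}w(\zeta,\theta_k)=0$, and so
$$\partial_{\theta_k}F\theta_k=0\qquad(k=1,\dots,4). \tag{14}$$

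Next take $(e,\psi_1,\zeta)$, with $e$ in a site of $R_g\cup\mathbf N$. By (13), the only surviving term with $w$ is $\partial_ew(\psi_1,\zeta)$. The terms with $\pi$ contain no $\bar\zeta$, so $\partial_eF\psi_1=0$. Thus the finite set $E$ formed by $a$ and the sites occurring in $F\psi_1$ lies in $S\setminus R_g$.

Choose $z$ for this $E$ and the map $g$ as in (F). In what follows, $n$ is any integer outside the finite set
$$\Gamma(a,c)\cup\bigcup_{x\in E}\Gamma(x,z). \tag{15}$$

Finally take $(u,t,\theta_j)$, where $u$ belongs to a site of $E$ and $t=\psi_{z,k}$. All three terms with $w$ vanish by the choice of $z$ and $n$. What remains is
$$s_u\sigma_{kj}+\sum_p(L_pu)\,s_t\sigma_{pj}=0 .$$
Introduce the vectors $\mathbf s(u)=(s(u,\theta_l))_l$ and $\mathbf L(u)=(L_lu)_l$ in $K^4$, and let $\mathbf e_k$ be the standard basis. Since $\partial_{\theta_l}\sigma_{kj}=\sum_m\epsilon_{kjlm}\theta_m$, these equations for $j=1,\dots,4$ say that
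$$\mathbf e_k\wedge\mathbf s(u)+\mathbf L(u)\wedge\mathbf s(\psi_{z,k})=0\qquad(k=1,\dots,4).$$
By linearity, this holds on the span $U$ of the generators of the sites in $E$.

If $\mathbf L(u)=0$, it follows that $\mathbf s(u)=0$. The map $\mathbf L:U\to K^4$ is onto because $a\in E$, so $\mathbf s=M\mathbf L$ on $U$ for a $4\times4$ matrix $M$. Exterior multiplication by $\mathbf L(u)$ gives $\mathbf e_k\wedge\mathbf s(u)\wedge\mathbf L(u)=0$ for all $k$, hence $\mathbf s(u)\wedge\mathbf L(u)=0$. Every nonzero vector is thus an eigenvector of $M$, and $M$ is a scalar $\beta_n$. Taking $u=\psi_1$ and $u=F\psi_1$, we get
$$s(\psi_1,\theta_l)=\beta_n\delta_{1l},\qquad s(F\psi_1,\theta_1)=\beta_n\mu. \tag{16}$$

**The identity of weight 5.** Consider the weight 5 part of (2) for the triple $(\psi_i,\zeta,\theta_j)$. By (13) and (15), none of the sites $a,c,n$ belongs to the set $\Gamma$ of the other two. So the three terms of the form $\partial_uP_6(v,t)$ vanish. The elements $P_2(\psi_i,\zeta)$ and $P_2(\zeta,\theta_k)$ are scalars. Using (10), and the Leibniz rule for $[\zeta,\sigma_{ij}]_*$, we obtain
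$$\begin{aligned}
&\Delta_{\psi_i}P_4(\zeta,\theta_j)+\Delta_{\theta_j}P_4(\psi_i,\zeta)+\Delta_\zeta P_4(\psi_i,\theta_j)\\
&\qquad+\sum_{k<l}\epsilon_{ijkl}\big(P_4(\zeta,\theta_k)\circ\theta_l-\theta_k\circ P_4(\zeta,\theta_l)\big)=0 .
\end{aligned}$$

We apply $\partial_{\bar\zeta}$ to this equation. By (9) and (13),
$$\partial_{\bar\zeta}P_4(\zeta,\theta_j)=n\tau_j+\hbar F\theta_j,\qquad
\partial_{\bar\zeta}P_4(\psi_i,\zeta)=\hbar F\psi_i,\qquad
\partial_{\bar\zeta}P_4(\psi_i,\theta_j)=0 .$$
The Clifford relations, in which $\theta_k\circ\theta_k=\hbar$, give
$$[\tau_i,\tau_j]_\circ=-\hbar^2\delta_{ij},\qquad\tau_k\circ\theta_l+\theta_k\circ\tau_l=0\quad(k\ne l).$$
Using (11) and dividing by $\hbar$, we arrive at
$$\begin{aligned}
&n\sum_ps(\psi_i,\theta_p)\,\sigma_{jp}-n\hbar\,\delta_{ij}+P_2(\psi_i,F\theta_j)+P_2(\theta_j,F\psi_i)\\
&\qquad=\sum_{k<l}\epsilon_{ijkl}\big(F\theta_k\circ\theta_l+\theta_k\circ F\theta_l\big).
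\end{aligned} \tag{17}$$

The left side has no monomial with one factor in the site $n$ and the other outside it. Comparing such monomials for all $i\ne j$ shows that each $F\theta_k$ is a combination of $\theta_1,\dots,\theta_4$. By (14) and (16), it follows that $s(\psi_1,F\theta_1)=0$.

Put $i=1$, $j=2$ in (17) and compare the coefficients of $\theta_3\theta_4=\sigma_{12}=-\sigma_{21}$. The terms with $F\theta_2$, $F\theta_3$ and $F\theta_4$ contribute nothing by (14), and we get
$$-n\beta_n+\mu=0 .$$
Now put $i=j=1$. The right side is zero, and the coefficient of $\hbar$ gives, by (16),
$$-n+\beta_n\mu=0 .$$
Hence $\mu^2=n^2$ for every $n$ outside the finite set (15). This is impossible, because $\mu$ is fixed. The bracket (9) therefore has no $*$–product.

Sections 3–5 together give our main result.

**Theorem.** *Let $\mathcal G_I$ be the Grassmann algebra over $\mathbf R$ or $\mathbf C$ with $\kappa$ generators.*

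1. *If $\kappa\le\aleph_0$, every nondegenerate Poisson bracket has exactly one $*$–product up to equivalence. This product is similar to a Moyal product $*_\lambda$.*
2. *If $\kappa=\aleph_1$, every nondegenerate Poisson bracket has a $*$–product.*
3. *If $\kappa\ge\aleph_1$, every constant nondegenerate bracket satisfying (8), in particular every canonical bracket, has $2^\kappa$ pairwise inequivalent $*$–products that are not similar to its Moyal product.*
4. *If $\kappa\ge\aleph_2$, the nondegenerate bracket (9) has no $*$–product.*

*Consequently, uniqueness holds for all nondegenerate brackets if and only if $\kappa\le\aleph_0$, and existence holds for all of them if and only if $\kappa\le\aleph_1$.*

## 6. Relation to the continuum hypothesis

Let $V$ be an infinite–dimensional separable Hilbert space or the Schwartz space, as for the smeared components of a fermionic field. The algebraic dimension of $V$ is $2^{\aleph_0}$. We use algebraic exterior powers and impose no continuity in the topology of $V$. Parts 2 and 4 of the Theorem then give the following.

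**Corollary.** *Every nondegenerate Poisson bracket on the Grassmann algebra with $2^{\aleph_0}$ generators has a $*$–product if and only if $2^{\aleph_0}=\aleph_1$.*

By the theorems of Gödel and Cohen, this quantization statement can be neither proved nor refuted in ZFC, provided ZFC is consistent. Uniqueness fails in either case, since the scalar product of a real Hilbert space satisfies (8).

The negative results do not depend on the use of formal series or on condition (1). Consider an arbitrary even associative deformation of the polynomial algebra $\bigoplus_l\Lambda^lV$. The ordering argument of Section 3 applies with $\hbar$–adic convergence alone. It makes the product filtered, and a filtered product extends to $\mathcal A$. Hence the polynomial bracket (9) has no $*$–product on the polynomial algebra either. Section 4 applies to that algebra without change.

For a constant nondegenerate bracket with countably many generators, the $y_i$ of Section 3 are linear and all corrections are $O(\hbar)$. Part 1 therefore also holds on the polynomial algebra for such brackets. For nonconstant brackets, our proofs of parts 1 and 2 need the formal series.

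## Appendix

**The Jacobi identity for (9).** Define odd derivations $Q_i$ and even derivations $X$, $D$ by
$$Q_i\theta_{n,j}=\sigma_{n,ij},\qquad X\theta_{n,j}=n\tau_{n,j},\qquad D\zeta_x=\bar\zeta_x,\qquad D\bar\zeta_x=-\zeta_x,$$
with zero values on the other generators. Let $\gamma,\gamma'$ denote generators of type $\zeta$ or $\bar\zeta$, and $\theta,\theta'$ generators of type $\theta$. Then (9) reads $\{\psi_{x,i},\theta\}=Q_i\theta$ and $\{\gamma,\theta\}=D\gamma\,X\theta$.

Let $\{\,,\}_0$ be the bracket with the unit matrix, and put $H_n=\theta_{n,1}\theta_{n,2}\theta_{n,3}\theta_{n,4}$. On the site $n$ we have $Q_i=\{\tau_{n,i},\cdot\,\}_0$ and $X=-n\{H_n,\cdot\,\}_0$. Any two of these Hamiltonians have zero bracket, because each term $\partial_kf\,\partial_kg$ has degree at least four in three variables. So the $Q_i$ and $X$ supercommute.

The Jacobi expression is a derivation in each argument, so it suffices to check it on generators. An inner bracket can be nonconstant only if the triple contains both a $\theta$ and a generator of another type. There are five cases:
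$$\begin{aligned}
(\psi_{x,i},\psi_{y,k},\theta):\quad&(Q_iQ_k+Q_kQ_i)\theta,\\
(\psi_{x,i},\gamma,\theta):\quad&D\gamma\,(XQ_i-Q_iX)\theta,\\
(\gamma,\gamma',\theta):\quad&(\partial_\gamma D\gamma'+\partial_{\gamma'}D\gamma)\,X\theta-(D\gamma\,D\gamma'+D\gamma'D\gamma)\,X^2\theta,\\
(\psi_{x,i},\theta,\theta'):\quad&\partial_\theta Q_i\theta'+\partial_{\theta'}Q_i\theta,\\
(\gamma,\theta,\theta'):\quad&D^2\gamma\,(X\theta\,X\theta'+X\theta'X\theta)-D\gamma\,(\partial_\theta X\theta'+\partial_{\theta'}X\theta).
\end{aligned}$$
The first two vanish because the derivations supercommute. The others vanish because the matrix of $D$ is antisymmetric, odd elements anticommute, and odd derivatives anticommute. $\Box$

**Proof of (F).** Call a finite set $E\subset S$ *bad* if it meets $g(z)$ for all but at most $\aleph_1$ elements $z\in S$. Bad sets are nonempty. Suppose there were $\aleph_1$ pairwise disjoint bad sets. Since $|S|\ge\aleph_2$, some $g(z)$ would meet all of them, which is impossible for a countable set.

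A maximal family of pairwise disjoint bad sets is therefore countable. Let $R_g$ be its union. A finite set $E\subset S\setminus R_g$ is not bad, so more than $\aleph_1$ elements $z$ satisfy $E\cap g(z)=\emptyset$. It remains to discard the countably many $z$ in $E\cup\bigcup_{x\in E}g(x)$. $\Box$
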